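\documentclass[a4paper,cleveref,autoref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}

\title{Co-Dimension One Stability of Cubic Wave Blowup in All Supercritical Dimensions via Scaled Differences}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Cubic Wave Blowup in All Supercritical Dimensions}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cert}{Certificate}

\hideLIPIcs
\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
The focusing cubic wave equation has an explicit non-constant self-similar blowup profile in every dimension $d\ge5$. Numerical work indicates that it has exactly one instability not caused by a symmetry, but a proof was known only for $d=7$. We prove this for all $d\ge5$ and without any symmetry assumption on the perturbation. We deduce that the blowup is nonlinearly stable with co-dimension one.

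The spectral problem is governed by a holonomic recurrence that depends on the dimension, the angular momentum and a complex eigenvalue parameter. We adapt to it Hagihara's positivity certificates, which are built from differences scaled by rational functions. With a suitable rational scale, all three parameters can be treated at once and by hand.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $d\ge5$ be an integer, and put
\[
 a:=\frac{d-4}{3}\ \ge\frac13,\qquad A:=a+1 .
\]
Let $\B$ be the open unit ball of $\R^d$. The \emph{focusing cubic wave equation}
\begin{equation}\label{eq:wave}
 \partial_t^2u-\nabla^2u=u^3,\qquad x\in\R^d,
\end{equation}
is energy supercritical for these $d$. Glogi\'c and Sch\"orkhuber~\cite{GS21} found the solution
\begin{equation}\label{eq:profile}
 u_*(t,x)=\frac1{T-t}\,U\Big(\frac{x}{T-t}\Big),\qquad U(\xi):=\frac{\sqrt{8aA}}{a+|\xi|^2},
\end{equation}
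which blows up at $(T,0)$. A function $(T-t)^{-1-\lambda}\varphi(x/(T-t))$ solves the linearization of \eqref{eq:wave} at $u_*$ exactly when $P(\lambda)\varphi=0$, where
\[
 P(\lambda):=\nabla^2-(\xi\cdot\nabla+\lambda+1)(\xi\cdot\nabla+\lambda+2)+3U^2 .
\]

\begin{definition}[Eigenvalues]
A number $\lambda\in\CC$ is an \emph{eigenvalue} if $P(\lambda)\varphi=0$ for some nonzero $\varphi\in C^\infty(\overline\B)$. It is \emph{unstable} if $\re\lambda\ge0$. It is \emph{defective} if, for some such $\varphi$, the equation $P(\lambda)\tilde\varphi=-P'(\lambda)\varphi$ has a solution $\tilde\varphi\in C^\infty(\overline\B)$.
\end{definition}

Translations and Lorentz boosts produce the eigenvalues $1$ and $0$. They only move $u_*$ within a family of equivalent solutions. The problem is to find all other unstable eigenvalues. Their number decides whether $u_*$ can be an attractor on the boundary between blowup and dispersion, as simulations for $d=5$ and $d=7$ suggest~\cite{GMS20}. The problem is not self-adjoint, so non-real eigenvalues have to be excluded too.

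\subsection{Previous research}

\subsubsection{Stability of self-similar blowup}

The spatially constant blowup solution $\sqrt2/(T-t)$ is stable in all dimensions~\cite{DS16,Ost24}. Its spectral problem is hypergeometric. For $u_*$ one obtains Heun equations instead, and the best result we know concerns one dimension.

\begin{theorem}[Glogi\'c, Sch\"orkhuber~\cite{GS21}]\label{thm:GS}
For $d=7$ the unstable eigenvalues are $0$, $1$ and $3$, and $u_*$ is nonlinearly stable with co-dimension one, modulo symmetries, in its backward light cone.
\end{theorem}

Glogi\'c, Maliborski and Sch\"orkhuber~\cite{GMS20} computed the radial spectrum numerically in several dimensions. Each time they found a single unstable eigenvalue besides $1$. We are not aware of a proof for any $d\ne7$, even for radial perturbations. An analogue of \cref{thm:GS} holds for the quadratic wave equation with $d=9$~\cite{CGS24}.

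\subsubsection{Certificates for recurrences}

Expanding an eigenfunction in a power series turns the eigenvalue condition into the condition that a solution of a three-term recurrence be minimal. Bizo\'n~\cite{Biz05} used this to compute spectra of self-similar solutions. The \emph{quasi-solution method}~\cite{CDGH16,CDG17} makes the approach rigorous. It traps the ratio of consecutive terms in a disc around an explicit approximation, and it is the method behind \cref{thm:GS}. It rests on large polynomial inequalities, which become harder with each added parameter.

Positivity of holonomic sequences is also proved by trapping consecutive terms in an invariant region~\cite{GK05,IS26}. Hagihara~\cite{Hag26} describes such a region by the signs of \emph{scaled differences} $f(n+1)-S(n)f(n)$. Here $S$ is a rational function, which has to satisfy an inequality but need not approximate the true ratio. His results concern real recurrences of order three.

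\subsection{Contributions}

First, we determine the unstable eigenvalues for all $d\ge5$ (\cref{thm:spectrum}). Apart from the symmetry eigenvalues there is exactly one. It is real, simple and larger than $2$. Second, we deduce nonlinear stability with co-dimension one for all $d\ge5$ (\cref{thm:nonlinear}). Thus \cref{thm:GS} extends to the whole supercritical range.

The main step carries the scaled differences of~\cite{Hag26} over to a recurrence with a complex parameter (see \cref{sec:method}). The passage from the spectrum to the nonlinear statement follows the scheme of~\cite{DS16,GS21,Ost24}, and we include it for completeness.

\section{Preliminaries}

\subsection{Separation of variables}
\label{sec:separation}

Let $Y$ be a homogeneous harmonic polynomial of degree $\ell\in\N=\{0,1,\dots\}$. Put
\[
 z:=|\xi|^2,\qquad \Theta:=z\frac{d}{dz},\qquad \gamma:=\ell+\frac d2,\qquad \sigma:=\frac{\lambda+\ell+2}{2}.
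\]
Then $P(\lambda)\big(Y(\xi)y(z)\big)=4Y\cL_\sigma y$, where
\[
 \cL_\sigma y:=zy''+\gamma y'-(\Theta+\sigma-\tfrac12)(\Theta+\sigma)y+\frac{6aA}{(z+a)^2}\,y .
\]
The singular points of $\cL_\sigma$ are $0$, $1$, $-a$ and $\infty$. The exponents at $0$ are $0$ and $1-\gamma$. Hence the solutions for which $z^{\ell/2}y$ is bounded near $0$ are the multiples of one holomorphic solution $y_\sigma$. We call $\sigma$ an \emph{$\ell$-root} if $y_\sigma$ is holomorphic at $z=1$ as well.

A $C^\infty$ solution on $[1-\varepsilon,1]$ of a system $(1-z)v'=G(z)v$ with holomorphic $G$ is holomorphic at $1$. Indeed, its Taylor series converges~\cite[Chapter~4]{CL55}, and a solution vanishing to infinite order is zero by Gronwall's inequality. We apply this after projecting onto spherical harmonics, and obtain two facts.
\begin{itemize}
\item $\lambda$ is an eigenvalue if and only if $\sigma$ is an $\ell$-root for some $\ell$. The spherical harmonic components of an eigenfunction are the functions $Yy_\sigma$ for such $\ell$.
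\item If $\lambda$ is defective, then for one of these $\ell$ the derivative $\partial_\sigma y_\sigma$ is holomorphic at $z=1$. This is because $\partial_\sigma y_\sigma$ solves $\cL_\sigma\tilde y=-(\partial_\sigma\cL_\sigma)y_\sigma$, and its solutions with $z^{\ell/2}\tilde y$ bounded differ by multiples of $y_\sigma$.
\end{itemize}

\subsection{A second-order holonomic recurrence}

Put
\[
 M_n:=n+1+\frac\ell2,\qquad m_n:=n+\sigma=M_n+\frac\lambda2,\qquad b_n:=An(n+\gamma-1).
\]
With $(\gamma)_n$ the rising factorial, we write
\begin{equation}\label{eq:series}
 y_\sigma(z)=(z+a)^{-\sigma}\sum_{n\ge0}\frac{p_n}{n!\,(\gamma)_n}\,\zeta^n,\qquad \zeta:=\frac z{z+a},\qquad p_0=1 .
\end{equation}
The equation $\cL_\sigma y_\sigma=0$ is then equivalent to (see \cref{app:recurrence})
\begin{equation}\label{eq:rec}
 p_{n+1}=D_np_n-B_np_{n-1}\qquad(n\ge0),
\end{equation}
where
\[
 D_n:=a(m_n+3)(m_n-2)+2M_nm_n-6,\qquad B_n:=b_n(m_n+2)(m_n-3).
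\]
Thus $p_n$ is a real polynomial in $\sigma$ of degree $2n$. The singular points $z=0,1,\infty,-a$ correspond to $\zeta=0,1/A,1,\infty$. So $\sigma$ is an $\ell$-root if and only if the series in \eqref{eq:series} has radius of convergence larger than $1/A$.

\subsection{Herglotz functions}
\label{sec:herglotz}

A real rational function $u$ is \emph{Herglotz} if $\im u(\sigma)>0$ whenever $\im\sigma>0$. Equivalently, $u$ is non-constant and
\[
 u(\sigma)=c_1\sigma+c_0-\sum_j\frac{w_j}{\sigma-\sigma_j}\qquad\text{with } c_1\ge0,\ w_j>0,\ c_0,\sigma_j\in\R .
\]
In that case $-1/u$ is Herglotz, the zeros of $u$ are real, and $u'>0$ between the poles. Suppose $c_1>0$ and count on an interval $(\sigma_0,\infty)$. If $0<u(\sigma_0)<\infty$, then $u$ has as many zeros as poles there. If $\sigma_0$ is a pole, it has one more zero than poles.

\section{Results}

\subsection{Unstable eigenvalues}

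\begin{theorem}\label{thm:spectrum}
For every $d\ge5$ there is a real number $\lambda_*>2$ such that the unstable eigenvalues are exactly $0$, $1$ and $\lambda_*$. None of them is defective. With $1\le j\le d$, their eigenspaces are spanned by the following functions.
\begin{align*}
 \lambda=0&:\quad \frac{\xi_j(a+2-|\xi|^2)}{(a+|\xi|^2)^2};\\
 \lambda=1&:\quad \frac{a-|\xi|^2}{(a+|\xi|^2)^2}\quad\text{and}\quad\frac{\xi_j}{(a+|\xi|^2)^2};\\
 \lambda=\lambda_*&:\quad \text{one radial function $\varphi_*$, which is real analytic on $\R^d$.}
\end{align*}
\end{theorem}

\begin{example}
For $d=7$ we have $a=1$. At $\ell=0$ and $\sigma=\frac52$, the recurrence~\eqref{eq:rec} is solved by $p_n=(\frac12)_n(\frac72)_n$. This gives $\lambda_*=3$ and $\varphi_*=(1+|\xi|^2)^{-2}$, in agreement with \cref{thm:GS}.
\end{example}

\subsection{Nonlinear stability}

Lorentz boosts of $u_*$ about its blowup point have the profiles
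\[
 U_\beta(\xi):=\frac{\sqrt{8aA}\;g\,(1-\beta\cdot\xi)}{Ag^2(1-\beta\cdot\xi)^2-1+|\xi|^2},\qquad g:=(1-|\beta|^2)^{-1/2},
\]
for small $\beta\in\R^d$. Put $\Psi_\beta:=(U_\beta,(1+\xi\cdot\nabla)U_\beta)$. The formula for $\Psi_0$ is valid on all of $\R^d$, and it gives the data of $u_*$ at $t=0$ when $T=1$. Put also $\mathbf h:=(\varphi_*,(\lambda_*+1+\xi\cdot\nabla)\varphi_*)$.

Fix an integer $k>d/2+2$, and let
\[
 \cH=\cH^k:=H^k(\B)\times H^{k-1}(\B),\qquad \mathcal Y:=H^{k+1}(2\B)\times H^k(2\B).
\]
For a function $u$ on the cone $\{|x-x_0|\le T-t,\ 0\le t<T\}$ we define
\begin{equation}\label{eq:similarity}
 \psi(\tau)(\xi):=\big((T-t)u,\ (T-t)^2\partial_tu\big)\big(t,\,x_0+(T-t)\xi\big),\qquad \tau:=\log\frac T{T-t}.
\end{equation}

\begin{theorem}\label{thm:nonlinear}
For every $d\ge5$ there are $\omega,r,\delta,\varepsilon,C>0$ with the following property. For each real $\mathbf v\in\mathcal Y$ with $\|\mathbf v\|\le\varepsilon$, there is exactly one
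\[
 \varpi=(T-1,x_0,\beta,\alpha)\in\R\times\R^d\times\R^d\times\R,\qquad|\varpi|\le\delta,
\]
such that the solution of \eqref{eq:wave} with data $\Psi_0+\alpha\mathbf h+\mathbf v$ exists in the cone with vertex $(T,x_0)$ and satisfies
\[
 \|\psi(\tau)-\Psi_\beta\|_{\cH}\le re^{-\omega\tau}\qquad(\tau\ge0).
\]
The map $\mathbf v\mapsto\varpi$ is Lipschitz and vanishes at $0$. The bound holds with $C\|\mathbf v\|$ in place of~$r$.
\end{theorem}

Let $\mathbf v$ range over a closed complement of $\R\mathbf h$. Then the data in the theorem form a Lipschitz graph of co-dimension one in $\mathcal Y$. All of them blow up with the profile of $u_*$, up to a translation and a boost.

\section{Method}
\label{sec:method}

The obstacle to a positivity argument for \eqref{eq:rec} is that $B_n$ is complex. We remove it with the rational function
\[
 c(m):=\frac{m(m^2-4)}{m^2-1},\qquad\text{which satisfies}\qquad c(m)\,c(m-1)=(m+2)(m-3).
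\]
Put $u_n:=p_{n+1}/(c(m_n)p_n)$ and $E_n:=D_n/c(m_n)$. As rational functions of $\sigma$, these satisfy
\begin{equation}\label{eq:riccati}
 u_0=E_0,\qquad u_n=E_n-\frac{b_n}{u_{n-1}}\quad(n\ge1),
\end{equation}
and $b_n$ is positive and independent of $\sigma$. Writing $m=m_n$ and $M=M_n$, we have
\begin{equation}\label{eq:E}
 E_n=a(m+1)+2M+\frac32\left(\frac{M-\frac32}{m-2}-\frac Am-\frac{M+a+\frac32}{m+2}\right).
\end{equation}

Following~\cite{Hag26}, we write $\Delta_Sq(n):=q_{n+1}-S(n)q_n$. We use scales $S(n)=\theta_nc(m_n)$, where $\theta_n>0$ is linear in $n$. For a solution $q$ of \eqref{eq:rec}, our certificate is
\begin{equation}\label{eq:cert}
 \cert(n):=\qquad \re\Big(\Delta_Sq(n)\cdot\overline{c(m_n)\,q_n}\Big)>0 .
\end{equation}
For $q=p$ it says that $p_n\neq0$ and $\re u_n>\theta_n$. For real data with $q_n>0$ and $m_n>2$, it is the condition $\Delta_Sq(n)>0$ of~\cite{Hag26}.

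\begin{lemma}\label{lem:cert}
Let $\sigma\in\CC$ and $N\in\N$ satisfy $\re m_N>2$. Let $\theta_n>0$ for $n\ge N$, and assume
\begin{equation}\label{eq:step}
 \re E_n\ge\theta_n+\frac{b_n}{\theta_{n-1}}\qquad(n>N).
\end{equation}
Then $\cert(n)\implies\cert(n+1)$ for all $n\ge N$ and all solutions of \eqref{eq:rec}. If $p$ satisfies $\cert(N)$, then $\sigma$ is not an $\ell$-root.
\end{lemma}

Invariant half-planes of this kind are classical for positive definite continued fractions~\cite{Wal48}. What makes them available here is the choice of $c$.

For $\ell\ge2$, this certificate covers the whole half-plane $\re\lambda\ge0$. For $\ell\le1$ it cannot, since unstable eigenvalues exist. In that case we first show that every $u_n$ is Herglotz. We then count the zeros of $p_n$ by applying the certificate at real points.

\section{Proof}

\subsection{Proof of Theorem~\ref{thm:spectrum}}

We derive the theorem from the next three lemmas, which are proved in \cref{sec:high,sec:low,sec:det}. The first is a version of Pincherle's theorem (see~\cite{Gau67}) with a holomorphic parameter.

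\begin{lemma}\label{lem:det}
Fix $\ell$ and an open disc $\Omega\subset\CC$. For large $n$ there are zero-free holomorphic functions $Z_n$ on $\Omega$ such that $p_n/Z_n$ converges uniformly on $\Omega$ to a function $W$. For $\sigma\in\Omega$ the following hold.
\begin{enumerate}[(1)]
\item $\sigma$ is an $\ell$-root if and only if $W(\sigma)=0$. In that case the series in \eqref{eq:series} converges for $|\zeta|<1$.
\item If $W(\sigma)=0$ and $\partial_\sigma y_\sigma$ is holomorphic at $z=1$, then $W'(\sigma)=0$.
\item Let $W(\sigma)=0$ and $B_n\ne0$ for $n>N$. If $q$ solves \eqref{eq:rec} for $n>N$, and $(q_N,q_{N+1})$ and $(p_N,p_{N+1})$ are linearly independent, then $p_n/q_n\to0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:high}
If $\ell\ge2$ and $\re\lambda\ge0$, then $\sigma$ is not an $\ell$-root.
\end{lemma}

\begin{lemma}\label{lem:low}
Let $\ell\in\{0,1\}$. Then all zeros of all $p_n$ are real. For $n\ge2$, exactly two of them, counted with multiplicity, lie in $(1,\infty)$. The point $\sigma=1$ is not an $\ell$-root. If $\ell=0$, the largest zero of $p_n$ converges to a finite limit $\sigma_*>2$.
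\end{lemma}

\begin{proof}[Proof of \cref{thm:spectrum}]
By \cref{sec:separation} and \cref{lem:high}, only $\ell=0$ and $\ell=1$ can contribute. For these, $\re\lambda\ge0$ implies $\re\sigma\ge1$. Let $\Omega$ be an arbitrarily large disc about $0$. By \cref{lem:det,lem:low} we have $W(1)\ne0$. Hurwitz's theorem now shows that the zeros of $W$ are real, and that at most two, counted with multiplicity, lie in $(1,\infty)$.

The functions listed for $\lambda=0$ and $\lambda=1$ are eigenfunctions. They arise by differentiating the boosted and translated solutions with respect to $\beta$, $T$ and $x_0$. For $\ell=1$ they give the zeros $\sigma=\frac32$ and $\sigma=2$ of $W$. For $\ell=0$ they give the zero $\sigma=\frac32$, and $\sigma_*$ is a second zero by uniform convergence.

So in both cases we have found all the zeros in $[1,\infty)$, and they are simple. By \cref{lem:det}~(2), no unstable eigenvalue is defective. Finally, $\lambda_*=2\sigma_*-2>2$. The function $\varphi_*=y_{\sigma_*}(|\xi|^2)$ is analytic on $\R^d$ by \cref{lem:det}~(1), because $0\le\zeta<1$ for $z\ge0$.
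\end{proof}

\begin{proof}[Proof of \cref{lem:cert}]
For $n\ge N$ the number $c(m_n)$ is finite and nonzero, so $B_{n+1}\ne0$. The ratios $q_{n+1}/(c(m_n)q_n)$ obey the recursion in \eqref{eq:riccati}. Since $\re u>\theta>0$ implies $\re(1/u)<1/\theta$, the first claim follows from \eqref{eq:step}.

Suppose that $p$ satisfies $\cert(N)$ and that $\sigma$ is an $\ell$-root. Take $q$ as in \cref{lem:det}~(3). The certificate is an open condition. Hence, for large $j$, the solution $p-(p_j/q_j)\,q$ also satisfies $\cert(N)$, and so it satisfies $\cert(j)$. This is impossible, since that solution vanishes at the index $j$.
\end{proof}

\subsection{The certificate for $\ell\ge2$}
\label{sec:high}

Put $s:=\lambda/2$, so that $m_n=M_n+s$, and choose
\[
 \theta_n:=M_n+\frac{3a+1}2=M_n+\frac{d-3}2 .
\]
We need one inequality for the induction step and one for its start.

\begin{lemma}\label{lem:E}
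If $M=M_n\ge\frac72$ and $\re s\ge0$, then $\re E_n\ge a(M+1)+2M-3A/M$.
\end{lemma}

\begin{lemma}\label{lem:start}
Let $\re s\ge0$. Then $p$ satisfies $\cert(0)$ if $\ell\ge3$, and $\cert(1)$ if $\ell=2$.
\end{lemma}

\begin{proof}[Proof of \cref{lem:high}]
Let $N=0$ if $\ell\ge3$ and $N=1$ if $\ell=2$. For $n>N$ we have $M:=M_n\ge\frac72$. For fixed $M$, the quantity $b_n=A(M-1-\frac\ell2)(M+\frac\ell2+\frac{3a}2)$ decreases in $\ell$. Therefore $b_n\le A(M-2)(\theta_{n-1}+\frac32)$. Moreover $\theta_{n-1}\ge M$, because $a\ge\frac13$. It follows that
\[
 \theta_n+\frac{b_n}{\theta_{n-1}}\le M+\frac{3a+1}2+A(M-2)\Big(1+\frac3{2M}\Big)=a(M+1)+2M-\frac{3A}M .
\]
So \cref{lem:E} gives \eqref{eq:step}, and \cref{lem:start,lem:cert} finish the proof.
\end{proof}

\begin{proof}[Proof of \cref{lem:E}]
The function $E_n-as$ is holomorphic on $\re s\ge0$ and at $\infty$. By the minimum principle we may assume $s=it$ with $t\in\R$. Rewrite \eqref{eq:E} as
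\[
 E_n=a(m+1)+2M-\frac{3a}2\Big(\frac1m+\frac1{m+2}\Big)-\frac{6s}{m^2-4}+\frac6{m(m^2-4)} .
\]
The real part of the third term is at least $-\frac{3a}M+\frac{3a}{M(M+2)}$. For $t\ne0$, the real part of $(m^2-4)/s$ is $2M$, so the real part of the fourth term is at least $-\frac3M$. As $3a\ge1$, it remains to prove
\[
 -\re\frac{6}{m(m^2-4)}\le\frac1{M(M+2)} .
\]
With $w:=t^2-\frac13(M^2-4)$, the left-hand side equals $18Mw/\prod_{j=1}^3(K_j+w)$, where
\[
 K_1=\tfrac43(M-1)(M-2),\qquad K_2=\tfrac43(M-1)(M+1),\qquad K_3=\tfrac43(M+1)(M+2).
\]
We may assume $w>0$. Then $(K_1+w)(K_2+w)\ge(\sqrt{K_1}+\sqrt{K_2})^2w$ and $K_3+w\ge K_3$. So it suffices that
\[
 \frac{81M^2}{8(M^2-1)}\le\big(\sqrt{M-2}+\sqrt{M+1}\big)^2 .
\]
The left-hand side decreases in $M$ and the right-hand side increases. At $M=\frac72$ they equal $11.025$ and $6+3\sqrt3>11.1$.
\end{proof}

\begin{proof}[Proof of \cref{lem:start}]
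Let $\ell\ge3$, so that $M:=M_0\ge\frac52$. In \eqref{eq:E}, the term with the pole at $m=2$ has nonnegative real part. Dropping it gives
\[
 \re E_0-\theta_0\ge A\Big(M-\frac12-\frac3{2M}\Big)-\frac32\cdot\frac{M+a+\frac32}{M+2}\ge\frac75A-\frac32-\frac a3>0 .
\]

Now let $\ell=2$, so that $M_0=2$, $M_1=3$ and $b_1=A(4+\frac{3a}2)$. The same argument gives $\re E_0\ge\frac{15}8A$ for $s\ne0$. At $s=0$ we have $D_0=2$, and $E_0$ has a pole. Thus $p_1=D_0$ has no zero in $\re s\ge0$, and $u_1-as$ is holomorphic there. At $\infty$ it has the value $4a+6>\theta_1$. So it is enough to prove $\re u_1>\theta_1$ for $s=it$.

Put $w:=t^2$. From \eqref{eq:E} we get $\re E_1=\theta_1+\frac32A+\phi(w)$, where
\[
 \phi(w):=A+\frac9{4(1+w)}-\frac{9A}{2(9+w)}-\frac{15(a+\frac92)}{2(25+w)} .
\]
For $t\ne0$ we also get $\re(b_1/E_0)\le b_1/\re E_0=\frac32A+A\chi(w)/\re E_0$, where
\[
 \chi(w):=4+\frac{3a}2-\frac32\re E_0=-2-3a+\frac{9A}{2(4+w)}+\frac{9(a+\frac72)}{16+w}.
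\]
For $t=0$ we have $b_1/E_0=0$. Hence it suffices to show
\[
 \phi(w)>\max\{0,\tfrac8{15}\chi(w)\}\qquad(w\ge0).
\]
Since $\phi$ increases in $a$ and $\chi$ decreases in $a$, we may take $a=\frac13$. Then
\[
 \phi(w)=\frac{2(2w^3+10w^2-145w+495)}{3(1+w)(9+w)(25+w)},\qquad \chi(w)=-3+\frac6{4+w}+\frac{69}{2(16+w)} .
\]
We have $2w^3\ge54w-108$, and $10w^2-91w+387$ has negative discriminant. So $\phi>0$. The function $\chi$ is decreasing and $\chi(2)<0$, which settles $w\ge2$. On $[0,2]$ the function $\phi$ is decreasing too, because its numerator is. The intervals $[0,1]$ and $[1,2]$ are therefore settled by
\[
 \phi(1)>0.46>0.35=\tfrac8{15}\chi(0),\qquad \phi(2)>0.19>0.13>\tfrac8{15}\chi(1).\qedhere
\]
\end{proof}

\subsection{Counting zeros for $\ell\le1$}
\label{sec:low}

In this subsection $\ell\in\{0,1\}$.

\begin{lemma}\label{lem:herglotz}
Every $u_n$ is Herglotz. For $n\ge1$ it has a pole at $\sigma=2-n$.
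\end{lemma}

\begin{lemma}\label{lem:real}
We have $0<u_n(1)<\infty$ for $n\ge2$, and $\sigma=1$ is not an $\ell$-root. There is a $\bar\sigma$ such that no $p_n$ has a zero in $[\bar\sigma,\infty)$.
\end{lemma}

\begin{proof}[Proof of \cref{lem:low}]
We use the identity $p_{n+1}=c(m_n)u_np_n$. By \cref{lem:herglotz} and induction, it shows that all zeros of $p_n$ are real.

The quadratic $p_1=D_0$ has leading coefficient $a$, and its value at $\sigma=1$ is $\ell-4A<0$. So it has exactly one zero in $(1,\infty)$. For $n\ge1$, the factor $c(m_n)$ is positive and finite on $(1,\infty)$. Hence, in passing from $p_n$ to $p_{n+1}$, the number of zeros there changes by the number of zeros of $u_n$ minus the number of its poles. By \cref{sec:herglotz}, this difference is $1$ for $n=1$, since $u_1$ has a pole at $1$. It is $0$ for $n\ge2$ by \cref{lem:real}.

Let $\ell=0$, and let $\sigma_n$ be the largest zero of $p_n$. We have $\sigma_1>2$, because $p_1(2)=-2$. If $p_{n+1}(\sigma_n)\ne0$, then $u_n$ has a pole at $\sigma_n$. It then has a zero to the right of $\sigma_n$, and that point is a zero of $p_{n+1}$. Thus $\sigma_n$ is non-decreasing. It is bounded by $\bar\sigma$, so it converges to some $\sigma_*>2$.
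\end{proof}

\begin{proof}[Proof of \cref{lem:herglotz}]
In \eqref{eq:E}, the only residue that can be positive is the one at $m=2$. For $n=0$ it is not positive, since $M_0\le\frac32$. So $u_0$ is Herglotz.

Let $n\ge1$, and assume that $u_0,\dots,u_{n-1}$ are Herglotz. By \eqref{eq:riccati}, it suffices to show that the residue of $u_n$ at $\sigma=2-n$ is negative. From now on we evaluate at this point.

\proofsubparagraph*{Reduction to a determinant.}
For $-2\le j\le2$, the index $i=n-2+j$ has $m_i=j$. We call $j$ \emph{admissible} if $i\ge0$. Put $\nu:=2n+\ell-2\ge0$ and $\Lambda:=\ell(\ell+d-2)$, so that $\Lambda=0$ or $\Lambda=3A$. The values $d_j:=D_i$ and $g_j:=-B_i$ are
\begin{gather*}
 d_{-2}=-(2\nu+4a-2),\quad d_{-1}=-(\nu+6a+4),\quad d_0=-6A,\quad d_1=\nu-4A,\quad d_2=2\nu+2,\\
 g_j=\tfrac14A(j+2)(3-j)h_j,\qquad h_j:=(\nu+2j-2)(\nu+2j+3a)-\Lambda .
\end{gather*}
We use these formulas for the other $j$ as well. Note that $g_j=0$ for the first admissible $j$, and $g_j>0$ for the later ones.

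For admissible $j$, let $\rho_j$ be the value of $p_{i+1}/p_i=c(m_i)u_i$. The residue of $u_n$ is $\frac38\rho_2$, so we want $\rho_2<0$.

For the first admissible $j$ we have $\rho_j\le d_j<0$. This is an equality if $i=0$. Otherwise $j=-2$. In that case $c'(-2)>0$, and the residue of $u_i$ is at most that of $E_i$, because $-b_i/u_{i-1}$ is Herglotz. For the later $j$ we have
\[
 \rho_j=d_j+g_j/\rho_{j-1}.
\]
So $\rho_j$ is finite and negative for $j\le0$, and $\rho_1$ is finite. Since $c$ has a pole at $1$ with residue $-\frac32$, the function $u_{n-1}$ vanishes at our point with derivative $-\frac23\rho_1$. This derivative is positive by the Herglotz property, so $\rho_1<0$ as well.

Let $\tilde\rho_j$ follow the same recursion, but starting from $d_j$ at the first admissible $j$. It can differ from $\rho_j$ only if $n>4$. As $x\mapsto d_j+g_j/x$ decreases for $x<0$, we then obtain successively
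\[
 \rho_{-2}\le\tilde\rho_{-2}<0,\quad \tilde\rho_{-1}\le\rho_{-1}<0,\quad \rho_0\le\tilde\rho_0<0,\quad \tilde\rho_1\le\rho_1<0,\quad \rho_2\le\tilde\rho_2 .
\]
It is therefore enough to prove $\tilde\rho_2<0$. The product of the $\tilde\rho_j$ is the determinant of the tridiagonal matrix on the admissible indices with diagonal entries $d_j$, superdiagonal entries $1$ and subdiagonal entries $-g_j$. We must show that this determinant has the sign $(-1)^{\min(n+1,5)}$.

\proofsubparagraph*{The sign of the determinant.}
Let $F$ be the determinant on all five indices. Let $F_+$ and $F_-$ be the determinants on $\{1,2\}$ and $\{-2,-1\}$. With $\eta:=\nu(\nu+3a+1)$, the calculation in \cref{app:determinant} gives
\begin{align}
 F_+&=(a+3)\nu^2+a(3a+1)\nu+A(6a-\Lambda),\notag\\
 F_-&=(a+3)\nu^2+a(3a+13)\nu+12a^2-A\Lambda,\notag\\
 F&=\begin{cases}-12aA(\eta+3a)\big(a\eta+3A(2a+1)\big)&\text{if }\ell=0,\\ -12a^2A\,\eta(\eta+3a)&\text{if }\ell=1.\end{cases}\label{eq:F}
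\end{align}
Since $\nu\ge\ell$, we have $F<0$. There are four cases.
\begin{itemize}
\item For $n=1$, the determinant is $F_+$. It equals $6aA$ if $\ell=0$ and $2a(3a+1)$ if $\ell=1$, so it is positive.
\item For $n=2$ we have $g_0=0$, so the determinant is $F/F_-$. It is negative, because $F_->0$ at $\nu=2+\ell$.
\item For $n=3$ we have $g_{-1}=0$, so the determinant is $F/d_{-2}>0$.
\item For $n\ge4$, the determinant is $F<0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of \cref{lem:real}]
Here we choose $\theta_n:=n+\gamma$, so that $b_n/\theta_{n-1}=An$. For real $\sigma$, put $\epsilon_n:=E_n-\theta_n-An$ and $\delta_n:=u_n-\theta_n$. Then \eqref{eq:step} reads $\epsilon_n\ge0$, and \eqref{eq:riccati} becomes
\[
 \delta_n=\epsilon_n+An\,\frac{\delta_{n-1}}{\theta_{n-1}+\delta_{n-1}} .
\]

Let $\sigma=1$ and $n\ge2$. Then $m=n+1\ge3$ and $2M=2m+\ell$, and we find
\begin{align*}
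 \epsilon_n&=a\Big(\frac12-\frac{3(m+1)}{m(m+2)}\Big)+\frac{6}{m(m^2-4)}+\frac{3\ell}{m^2-4}.
\end{align*}
Hence $\epsilon_2\ge-\frac{3a}{10}$, $\epsilon_3\ge-\frac a8$, $\epsilon_4\ge-\frac a{70}$, and $\epsilon_n>0$ for $n\ge5$. As $u_1$ has a pole at $1$, we have $\delta_2=\epsilon_2+2A\ge\frac32A$. Using $\theta_2\le5A$ and $\theta_3\le6A$, we obtain
\[
 \delta_3\ge-\frac a8+\frac{9A}{13}\ge\frac A2,\qquad \delta_4\ge-\frac a{70}+\frac{4A}{13}>0 .
\]
Also $p_2(1)=F_+\ne0$, where $F_+$ is taken at $n=1$ in the previous proof. So $p$ satisfies $\cert(4)$, and \cref{lem:cert} with $N=4$ gives the first assertion.

For $\sigma\ge3$, formula \eqref{eq:E} gives $\epsilon_n\ge a(\sigma-\frac12)-\frac34-3A$ for all $n\ge0$. This is positive for large $\sigma$. Since $\delta_0=\epsilon_0$, the sequence $p$ then satisfies $\cert(n)$ for every $n$. In particular $p_n\ne0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}
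\label{sec:det}

Uniformly on $\Omega$ we have $D_n/n^2\to A+1$ and $B_n/n^4\to A$. Hence the maps
\[
 G_n(x):=\frac{B_n}{(n-1)^2(D_n-n^2x)}
\]
converge to $G(x)=A/(A+1-x)$, uniformly for $\sigma\in\Omega$ and $x$ near $1$. Here $G(1)=1$ and $G'(1)=1/A<1$. So every small closed disc about $1$ is mapped into itself by $G_n$ for all large $n$, with a uniform contraction constant. Therefore
\[
 \mu_n:=n^2\lim_{j\to\infty}G_{n+1}\circ\dots\circ G_j(1)
\]
exists and is holomorphic on $\Omega$ for $n\ge n_0$, say. It satisfies $\mu_{n-1}(D_n-\mu_n)=B_n$, and $\mu_n/n^2\to1$ uniformly. We take $n_0$ so large that $D_n-\mu_n$ has no zeros for $n\ge n_0$.

For any solution $q$ of \eqref{eq:rec}, the difference scaled by $\mu$ satisfies the first-order recurrence
\[
 \Delta_\mu q(n)=(D_n-\mu_n)\,\Delta_\mu q(n-1).
\]
With $Z_n:=\prod_{j=n_0+1}^{n-1}(D_j-\mu_j)$, this gives
\[
 \frac{q_{n+1}}{Z_{n+1}}=\Delta_\mu q(n_0)+\frac{\mu_n}{D_n-\mu_n}\cdot\frac{q_n}{Z_n}.
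\]
The factor in front of $q_n/Z_n$ tends to $1/A<1$. Hence $q_n/Z_n\to\frac Aa\Delta_\mu q(n_0)$. For $q=p$ the convergence is uniform on $\Omega$, and the limit is $W$. Note that $|Z_n/(n!\,(\gamma)_n)|^{1/n}\to A$ uniformly.

If $W(\sigma)\ne0$, the series in \eqref{eq:series} has radius of convergence exactly $1/A$. If $W(\sigma)=0$, then $p_{n+1}=\mu_np_n$ for $n\ge n_0$, and the radius is at least $1$. This proves~(1).

In~(3) we may assume $n_0\ge N$. The solutions with $\Delta_\mu q(n_0)=0$ are then the multiples of $p$. So $q_n/Z_n$ has a nonzero limit, while $p_n/Z_n\to0$.

For~(2), suppose that $W(\sigma)=0\ne W'(\sigma)$. We have
\[
 \partial_\sigma p_n=Z_n\,\partial_\sigma(p_n/Z_n)+p_n\,\partial_\sigma Z_n/Z_n .
\]
The first term is asymptotic to $W'(\sigma)Z_n$, and the second is $O(n|p_n|)$. So the $\sigma$-derivative of the series in \eqref{eq:series} has radius exactly $1/A$. It solves an inhomogeneous linear equation whose right-hand side is holomorphic for $|\zeta|<1$. Its only possible singularity on $|\zeta|=1/A$ is therefore $\zeta=1/A$. Thus $\partial_\sigma y_\sigma$ is singular at $z=1$.\qed

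\section{Application}

We now apply \cref{thm:spectrum} to the nonlinear equation. In the variables \eqref{eq:similarity}, equation \eqref{eq:wave} becomes
\[
 \partial_\tau\psi=L_0\psi+(0,\psi_1^3),\qquad L_0\psi:=\big(\psi_2-(1+\xi\cdot\nabla)\psi_1,\ \nabla^2\psi_1-(2+\xi\cdot\nabla)\psi_2\big).
\]
Solutions are understood in the sense of Duhamel's formula. Each $\Psi_\beta$ is a stationary solution. Let $L:=L_0+\mathbf V$, where $\mathbf V\psi:=(0,3U^2\psi_1)$.

\begin{lemma}\label{lem:semigroup}
The operator $L$ generates a strongly continuous semigroup on $\cH$. There are $\omega,C>0$ and a real projection $\Pi$ commuting with it such that
\[
 \|e^{\tau L}(1-\Pi)\|\le Ce^{-2\omega\tau},\qquad \|e^{-\tau L}\Pi\|\le C\qquad(\tau\ge0).
\]
The range of $\Pi$ has dimension $2d+2$. It is spanned by the pairs $(\varphi,(\lambda+1+\xi\cdot\nabla)\varphi)$ with $\lambda$ and $\varphi$ as in \cref{thm:spectrum}.
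\end{lemma}

\begin{proof}[Proof of \cref{thm:nonlinear}]
Write $\psi=\Psi_\beta+\Phi$. Then $\partial_\tau\Phi=L\Phi+\mathcal N_\beta(\Phi)$, where
\[
 \mathcal N_\beta(\Phi):=\big(0,\ 3(U_\beta^2-U^2)\Phi_1+3U_\beta\Phi_1^2+\Phi_1^3\big).
\]
Let $r$ be small. Since $H^k(\B)$ is an algebra, for $|\beta|,|\beta'|,\|\Phi\|,\|\Phi'\|\le r$ we have
\begin{equation}\label{eq:lip}
 \|\mathcal N_\beta(\Phi)-\mathcal N_{\beta'}(\Phi')\|\le C\big(r\|\Phi-\Phi'\|+|\beta-\beta'|\,\|\Phi\|\big).
\end{equation}

Consider continuous $\Phi$ with $\|\Phi\|_\omega:=\sup_\tau e^{\omega\tau}\|\Phi(\tau)\|\le r$. By \cref{lem:semigroup}, such a $\Phi$ is a solution with $\Phi(0)=\mathbf w$ if and only if
\begin{align*}
 \Phi(\tau)&=e^{\tau L}(1-\Pi)\mathbf w+\int_0^\tau e^{(\tau-\tau')L}(1-\Pi)\mathcal N_\beta(\Phi)\,d\tau'-\int_\tau^\infty e^{(\tau-\tau')L}\Pi\mathcal N_\beta(\Phi)\,d\tau',\\
 \Pi\mathbf w&=-\int_0^\infty e^{-\tau'L}\Pi\mathcal N_\beta(\Phi)\,d\tau' .
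\end{align*}
Let $|\beta|$ and $\|\mathbf w\|$ be at most a small fixed multiple of $r$. By \eqref{eq:lip} and the contraction principle, the first equation has a unique solution in the ball $\|\Phi\|_\omega\le r$. This solution satisfies $\|\Phi\|_\omega\le C\|\mathbf w\|$ and is Lipschitz in $(\beta,\mathbf w)$. The second equation then takes the form
\[
 \Pi\mathbf w=Q(\beta,\mathbf w),
\]
where $Q(\beta,0)=0$ and $Q$ has Lipschitz constant $O(r)$.

It remains to choose the parameters. Let $\Gamma_{T,x_0}(f_1,f_2):=(Tf_1,T^2f_2)(x_0+T\,\cdot)$. Near $(T,x_0)=(1,0)$, this is a bounded operator from $\mathcal Y$ to $\cH$ that depends on $(T,x_0)$ in a Lipschitz way. The initial value of $\Phi$ is
\[
 \mathbf w=\Gamma_{T,x_0}(\Psi_0+\alpha\mathbf h+\mathbf v)-\Psi_\beta=J\varpi+R(\varpi,\mathbf v),
\]
where $J$ is the derivative with respect to $\varpi$ at $(\varpi,\mathbf v)=(0,0)$. We have $R(0,0)=0$. The map $R$ has Lipschitz constant $O(\delta+\varepsilon)$ in $\varpi$ and $O(1)$ in $\mathbf v$.

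The derivatives with respect to $T$ and $x_0$ are nonzero multiples of the listed eigenvectors for $\lambda=1$. Those with respect to $\beta$ give the eigenvectors for $\lambda=0$, and the one with respect to $\alpha$ is $\mathbf h$. So $J$ is an isomorphism from $\R^{2d+2}$ onto the range of $\Pi$. Our condition becomes
\[
 \varpi=J^{-1}\Big(Q\big(\beta,J\varpi+R(\varpi,\mathbf v)\big)-\Pi R(\varpi,\mathbf v)\Big).
\]
Choose first $r$, then $\delta$, and then $\varepsilon$ small enough. The right-hand side is then a contraction of the ball $|\varpi|\le\delta$. Its unique fixed point is Lipschitz in $\mathbf v$ and vanishes at $\mathbf v=0$. Finally, $\|\Phi\|_\omega\le C\|\mathbf w\|\le C'\|\mathbf v\|$.
\end{proof}

\begin{proof}[Proof of \cref{lem:semigroup}]
Extend data in $\cH^k$ to $\R^d$ by a bounded extension operator, and let $u$ solve the free wave equation with these data. Define $e^{\tau L_0}$ by \eqref{eq:similarity} with $(T,x_0)=(1,0)$. By finite speed of propagation, this does not depend on the extension. It is a semigroup by scaling invariance and uniqueness.

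The norm of $(u,\partial_tu)$ in $H^k(\R^d)\times H^{k-1}(\R^d)$ is bounded for $0\le t\le1$. Since $k-1>d/2$, so are the supremum norms of $u$ and $\partial_tu$. After rescaling, the $L^2$ norms of $\psi_1$ and $\psi_2$ are $O(e^{-\tau})$, and those of their highest derivatives are $O(e^{-(1+k-d/2)\tau})$. By interpolation, $\|e^{\tau L_0}\|\le Ce^{-\tau}$. Strong continuity holds on smooth data, and hence everywhere. Smooth data belong to the domain of the generator.

The operator $\mathbf V$ is compact, so $e^{\tau L}$ is a quasi-compact semigroup. For such a semigroup, the spectrum of the generator in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity. The semigroup decays exponentially on the kernel of the corresponding spectral projection $\Pi$~\cite[Section~V.3]{EN00}.

Let $\re\lambda\ge0$. The resolvent $(\lambda-L_0)^{-1}=\int_0^\infty e^{-\lambda\tau}e^{\tau L_0}d\tau$ preserves $\cH^j$ for every $j\ge k$, and $\mathbf V$ maps $\cH^j$ into $\cH^{j+1}$. By iteration, all generalized eigenvectors of $L$ for $\lambda$ are smooth on $\overline\B$.

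The equation $L\psi=\lambda\psi$ says that $\psi_2=(\lambda+1+\xi\cdot\nabla)\psi_1$ and $P(\lambda)\psi_1=0$. If in addition $(L-\lambda)\tilde\psi=\psi$, then $P(\lambda)\tilde\psi_1=-P'(\lambda)\psi_1$. By \cref{thm:spectrum}, the range of $\Pi$ is as stated, and $L$ is diagonalizable on it with eigenvalues $0$, $1$ and $\lambda_*$. This gives the second bound.
\end{proof}

\section{Future work}

\cref{thm:nonlinear} describes the solutions that start on a hypersurface. It does not describe those that start on either side of it. The simulations of~\cite{GMS20} suggest dispersion on one side and spatially constant blowup on the other, and we do not prove this.

The quadratic wave equation has an explicit profile for every $d\ge7$~\cite{CGS24}. In its recurrence, the factor $(m+2)(m-3)$ is replaced by $(m+3)(m-4)$. This again equals $c(m)c(m-1)$ for a rational function, namely $c(m)=(m^2-1)(m^2-9)/(m(m^2-4))$. So \cref{lem:cert} has a counterpart there. The first ratio $u_0$ need not be Herglotz, however, and the low angular momenta will require a different count.

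\begin{thebibliography}{99}
\bibitem{Biz05} P.~Bizo\'n. An unusual eigenvalue problem. \emph{Acta Phys. Polon. B}, 36:5--15, 2005.
\bibitem{CL55} E.~A. Coddington and N.~Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.
\bibitem{CDG17} O.~Costin, R.~Donninger, and I.~Glogi\'c. Mode stability of self-similar wave maps in higher dimensions. \emph{Comm. Math. Phys.}, 351:959--972, 2017.
\bibitem{CDGH16} O.~Costin, R.~Donninger, I.~Glogi\'c, and M.~Huang. On the stability of self-similar solutions to nonlinear wave equations. \emph{Comm. Math. Phys.}, 343:299--310, 2016.
\bibitem{CGS24} E.~Csobo, I.~Glogi\'c, and B.~Sch\"orkhuber. On blowup for the supercritical quadratic wave equation. \emph{Anal. PDE}, 17:617--680, 2024.
\bibitem{DS16} R.~Donninger and B.~Sch\"orkhuber. On blowup in supercritical wave equations. \emph{Comm. Math. Phys.}, 346:907--943, 2016.
\bibitem{EN00} K.-J. Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.
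\bibitem{Gau67} W.~Gautschi. Computational aspects of three-term recurrence relations. \emph{SIAM Rev.}, 9:24--82, 1967.
\bibitem{GK05} S.~Gerhold and M.~Kauers. A procedure for proving special function inequalities involving a discrete parameter. In \emph{Proc. ISSAC 2005}, pages 156--162.
\bibitem{GMS20} I.~Glogi\'c, M.~Maliborski, and B.~Sch\"orkhuber. Threshold for blowup for the supercritical cubic wave equation. \emph{Nonlinearity}, 33:2143--2158, 2020.
\bibitem{GS21} I.~Glogi\'c and B.~Sch\"orkhuber. Co-dimension one stable blowup for the supercritical cubic wave equation. \emph{Adv. Math.}, 390:107930, 2021.
\bibitem{Hag26} F.~Hagihara. Positivity proofs for third-order holonomic sequences via differences scaled by rational functions. arXiv:2611.10920, 2026.
\bibitem{IS26} A.~Ibrahim and B.~Salvy. Positivity certificates for linear recurrences. In \emph{Proc. SODA 2024}.
\bibitem{Ost24} M.~Ostermann. Stable blowup for focusing semilinear wave equations in all dimensions. \emph{Trans. Amer. Math. Soc.}, 377:4727--4778, 2024.
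\bibitem{Wal48} H.~S. Wall. \emph{Analytic Theory of Continued Fractions}. Van Nostrand, 1948.
\end{thebibliography}

\appendix

\section{Derivation of the recurrence~\eqref{eq:rec}}
\label{app:recurrence}

Put $X:=z+a$, $m:=m_n$ and $e_n:=X^{-\sigma}\zeta^n$. Then
\[
 \Theta\zeta=\zeta(1-\zeta),\qquad \Theta e_n=(n-m\zeta)e_n,\qquad X=\frac a{1-\zeta},\qquad \frac Xz=\frac1\zeta .
\]
These identities give
\begin{align*}
 X(ze_n''+\gamma e_n')&=\big(n(n+\gamma-1)\zeta^{-1}-m(2n+\gamma)+m(m+1)\zeta\big)e_n,\\
 X(\Theta+\sigma-\tfrac12)(\Theta+\sigma)e_n&=am\big(m-\tfrac12-(m+1)\zeta\big)e_n,\\
 X\cdot6aAX^{-2}e_n&=6A(1-\zeta)e_n .
\end{align*}
Since $2n+\gamma=2M_n+\frac{3a}2$, we obtain
\[
 X\cL_\sigma e_n=n(n+\gamma-1)e_{n-1}-D_ne_n+A(m+3)(m-2)e_{n+1}.
\]
Comparing the coefficients of $e_n$ in $X\cL_\sigma y_\sigma=0$ yields \eqref{eq:rec}.

\section{Calculations omitted in the proof of Lemma~\ref{lem:herglotz}}
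\label{app:determinant}

The formulas for $F_\pm$ are the expansions of $F_+=d_1d_2+Ah_2$ and $F_-=d_{-2}d_{-1}+Ah_{-1}$. Expanding $F$ along its middle row gives
\[
 F=d_0F_+F_-+g_1d_2F_-+g_0d_{-2}F_+=-3A\,\widehat F,
\]
where
\[
 \widehat F:=2F_+F_--(\nu+1)h_1F_-+(\nu+2a-1)h_0F_+ .
\]
This is a quadratic polynomial in $\Lambda$. Its coefficients are
\begin{align*}
 [\Lambda^0]\,\widehat F&=4a^2\nu^4+8a^2(3a+1)\nu^3+4a(9a^3+15a^2+10a+3)\nu^2\\
 &\qquad+12a(3a+1)(3a^2+3a+1)\nu+36a^2A(2a+1),\\
 [\Lambda^1]\,\widehat F&=-4a(2a+1)\nu^2-4a(2a+1)(3a+1)\nu-12a(3a^2+3a+1),\\
 [\Lambda^2]\,\widehat F&=4aA .
\end{align*}
In terms of $\eta=\nu(\nu+3a+1)$, this reads
\[
 \frac{\widehat F}{4a}=(\eta+3a)\big(a\eta+3A(2a+1)\big)-\Lambda\big((2a+1)\eta+9a^2+9a+3\big)+A\Lambda^2 .
\]
Setting $\Lambda=0$ and $\Lambda=3A$ gives the two cases of \eqref{eq:F}.

\end{document}
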